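\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the second main theorem for $C_2$]{A short proof of the second main theorem for the modular regular representation of $C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a field of characteristic $2$, and let $C_2=\langle\sigma\rangle$ act on $\F[x_1,y_1,\dots,x_m,y_m]$ by $\sigma(x_i)=x_i$ and $\sigma(y_i)=y_i+x_i$. Richman showed that the invariants are generated by the $x_i$, the norms $N_i=y_i^2+x_iy_i$, and the traces of the square-free monomials in the $y_i$. Campbell and Wehlau showed that the relations among these generators are minimally generated by two families, called types~I and~II, and that type~II may be exchanged for a shorter type~III.

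We give a short, self-contained proof of these results. The relations of types~I and~II are the identities
$$
\tr(\tr f)=0 \qquad\text{and}\qquad \tr(f)\tr(g)=\tr(g\tr f)
$$
written in a basis. They suffice because a polynomial of trace zero is itself a trace, up to a polynomial in the norms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ of characteristic $2$ and let $V_2$ be the regular representation of $C_2=\langle\sigma\rangle$ over $\F$. The coordinate ring of the sum of $m$ copies of $V_2$ is
$$
S=\F[m\,V_2]=\F[x_1,y_1,\dots,x_m,y_m],
$$
with $\sigma(x_i)=x_i$ and $\sigma(y_i)=y_i+x_i$. In Weyl's language \cite{Weyl}, a \emph{first main theorem} lists generators of $S^{C_2}$ for every $m$, and a \emph{second main theorem} lists generators for the relations among them.

The first main theorem is due to Richman \cite{Richman}. His conjectured analogue for the cyclic group of any prime order was established by Campbell and Hughes \cite{CH}, and later proofs appear in \cite{CSW} and \cite{Wehlau}. Campbell and Wehlau \cite[Theorems~3.6 and~4.2]{CW} obtained the second main theorem for $C_2$ in two versions, each with
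\begin{equation}\label{count}
t=2^m-\binom m2-m-1+\binom{2^m-m}{2}
\end{equation}
relations. Schilson \cite{Schilson} applied it to the singularities of Kummer varieties. The ring $S^{C_2}$ is also a ring of multisymmetric functions. For presentations of such rings in general, see Vaccarino \cite{Vaccarino} and Domokos \cite{Domokos}; the latter also points to earlier work of Feshbach in characteristic $2$.

The proof in \cite{CW}, which is the only one we know, takes Richman's theorem as given. It checks the quadratic relations by a long expansion, and it finds all linear relations by a descent on lead terms in a graded reverse lexicographic order.

Our proof uses no monomial order and no descent. A linear relation among traces says that some polynomial $f$ has trace zero. In characteristic $2$ this means that $f$ is invariant, so the \emph{first} main theorem tells us what $f$ is, and hence what the relation is. The form of the first main theorem that we need is proved below in a few lines. Each quadratic relation of type~II comes from multiplying out a single product. Minimality, which is stated without a separate argument in the arXiv version of \cite{CW}, is read off from the terms of lowest order.

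The theorems and all the relations are Campbell and Wehlau's, and several of our tools are standard. The division into linear and quadratic relations comes from \cite[\S 3.6]{DK} and is used in \cite{CW}. The description of permutation invariants by orbit sums is classical; see Neusel \cite{Neusel} for its relation to the image of the trace. {\O}rsted \cite{Orsted} treats $1+\sigma$ as a differential in his study of a different involution in characteristic $2$. What we add is the deduction of the relations from these tools by means of the map $T$ defined below. No result from these sources is assumed.

\section{Preliminaries}

\subsection{Notation}
Put $z_i=\sigma(y_i)=y_i+x_i$ and $N_i=y_iz_i$, so that $y_i^2=x_iy_i+N_i$. The letters $A,B,\dots$ denote subsets of $\{1,\dots,m\}$. We write $x^A=\prod_{i\in A}x_i$, and likewise $y^A$, $z^A$ and $N^A$. Let
$$
P=\F[N_1,\dots,N_m]\ \subseteq\ R=\F[x_1,\dots,x_m,N_1,\dots,N_m]\ \subseteq\ S^{C_2}.
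$$
The \emph{trace} of $f\in S$ is $\tr(f)=f+\sigma(f)$. The map $\tr\colon S\to S$ is $S^{C_2}$-linear and takes invariant values. Since the characteristic is $2$, its kernel is $S^{C_2}$. In particular $\tr\circ\tr=0$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $R$ is a polynomial ring in the $x_i$ and $N_i$, and the $y^A$ form a basis of $S$ over $R$.
\item[(b)] $S^{C_2}=P\oplus\tr(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $b\ge0$ and $e\in\{0,1\}$, the polynomial $N_i^by_i^e$ is monic of degree $2b+e$ in $y_i$. So the $x_i^aN_i^by_i^e$ form an $\F$-basis of $\F[x_i,y_i]$. Now take the tensor product over $i$.

(b) We have $S=\F[y_1,z_1,\dots,y_m,z_m]$, and $\sigma$ permutes the monomials in these variables. The orbit sums therefore form a basis of $S^{C_2}$. The fixed monomials are the monomials in the $N_i$; they span $P$ and have trace zero. The sum over an orbit of size two is the trace of either member, so these sums span $\tr(S)$.
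\end{proof}

Let $Q$ be the polynomial ring over $R$ in variables $\Tr(A)$, one for each $A$ with $|A|\ge2$. We also put $\Tr(\emptyset)=0$ and $\Tr(\{i\})=x_i$. Define the $R$-algebra homomorphism
$$
\pi\colon Q\to S^{C_2},\qquad \pi(\Tr(A))=\tr(y^A).
$$
This formula is valid for $|A|\le1$ too. A \emph{relation} is an element of $\ker\pi$.

By Lemma~\ref{basic}(a) there is a unique $R$-linear map
$$
T\colon S\to Q \qquad\text{with}\qquad T(y^A)=\Tr(A)\quad\text{for all }A.
$$
It satisfies
$$
\pi\circ T=\tr \qquad\text{and}\qquad T(R)=0 .
$$
Let $M$ be the $R$-submodule of $Q$ spanned by $1$ and the $\Tr(A)$. Since $R=P+\sum_iRx_i$ and $x_i=T(y_i)$, we have
\begin{equation}\label{M}
M=P+T(S).
\end{equation}
Thus $\pi(M)=P+\tr(S)=S^{C_2}$. So $\pi$ is onto, which is Richman's theorem.

\section{Relations of types I and II and the second main theorem}

We begin with the linear relations, meaning those that lie in $M$. Expanding $\tr(y^A)=y^A+\prod_{i\in A}(y_i+x_i)$ and applying $T$ gives
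\begin{equation}\label{I}
\rho_A:=T(\tr(y^A))=\sum_{L\subsetneq A}x^{A\setminus L}\Tr(L).
\end{equation}
This is a relation, because $\pi(\rho_A)=\tr(\tr(y^A))=0$. It is zero when $|A|\le1$, and $\rho_{\{i,j\}}=x_ix_j+x_jx_i=0$. The $\rho_A$ with $|A|\ge3$ are the \emph{relations of type~I}.

\begin{proposition}\label{linear}
Every relation in $M$ is an $R$-linear combination of relations of type~I.
\end{proposition}

\begin{proof}
By \eqref{M}, such a relation has the form $h=p+T(f)$ with $p\in P$ and $f\in S$. Then $p+\tr(f)=\pi(h)=0$. The sum in Lemma~\ref{basic}(b) is direct, so $p=0$ and $\tr(f)=0$.

Hence $f$ is invariant, and the same lemma gives $f=q+\tr(g)$ with $q\in P$ and $g\in S$. Write $g=\sum_Ar_Ay^A$ with $r_A\in R$. As $T(q)=0$, we get
$$
h=T(f)=T(\tr(g))=\sum_Ar_A\,\rho_A . \qedhere
$$
\end{proof}

We turn to products of two traces.

\begin{proposition}\label{quadratic}
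Let $|A|,|B|\ge2$, and put $I=A\cap B$, $J=A\setminus B$ and $K=B\setminus A$. Then
\begin{equation}\label{II}
\begin{split}
\rho_{A,B}:=\Tr(A)\Tr(B)&+\sum_{L\subsetneq I}x^{I\setminus L}N^L\Tr((A\cup B)\setminus L)\\
&+N^I\sum_{L\subsetneq J}x^{J\setminus L}\Tr(L\cup K)
\end{split}
\end{equation}
is a relation, called a \emph{relation of type~II}.
\end{proposition}

\begin{proof}
We have
\begin{align*}
y^B\tr(y^A)&=y^{J\cup K}\prod_{i\in I}(x_iy_i+N_i)+N^Iy^K\prod_{j\in J}(y_j+x_j)\\
&=\sum_{L\subseteq I}x^{I\setminus L}N^Ly^{(A\cup B)\setminus L}+N^I\sum_{L\subseteq J}x^{J\setminus L}y^{L\cup K}.
\end{align*}
The term $L=I$ of the first sum cancels the term $L=J$ of the second. So $\rho_{A,B}=\Tr(A)\Tr(B)+T(y^B\tr(y^A))$. Since $\tr(y^A)$ is invariant, $\pi$ sends both summands to $\tr(y^A)\tr(y^B)$.
\end{proof}

In what follows, a \emph{pair} is an unordered pair $\{A,B\}$ with $|A|,|B|\ge2$, where $A=B$ is allowed. There are $\binom{2^m-m}{2}$ pairs and $2^m-\binom m2-m-1$ sets of size at least $3$. Their total is the number $t$ of \eqref{count}.

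\begin{theorem}[Campbell--Wehlau]\label{main}
For each pair $\{A,B\}$, choose either $\rho_{A,B}$ or $\rho_{B,A}$. The chosen relations and the relations of type~I generate $\ker\pi$. They do so minimally: $\ker\pi$ cannot be generated by fewer than $t$ elements.
\end{theorem}

\begin{proof}
\emph{Generation.} Let $\mathfrak a\subseteq\ker\pi$ be the ideal that these relations generate. By \eqref{II}, every product $\Tr(A)\Tr(B)$ lies in $M+\mathfrak a$. So $M+\mathfrak a$ is a subring containing $R$ and every $\Tr(A)$, that is, $M+\mathfrak a=Q$. Therefore
$$
\ker\pi=(M\cap\ker\pi)+\mathfrak a=\mathfrak a
$$
by Proposition~\ref{linear}.

\emph{Minimality.} Let $\mm$ be the ideal of $Q$ generated by all the $x_i$, $N_i$ and $\Tr(A)$. By \eqref{I} and \eqref{II}, $\ker\pi=\mathfrak a\subseteq\mm^2$. Hence any set of generators of $\ker\pi$ spans, over $\F$, the image of $\ker\pi$ in $\mm^2/\mm^3$. It suffices to show that our $t$ relations are linearly independent in $\mm^2/\mm^3$.

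The monomial $\Tr(A)\Tr(B)$ occurs in the relation chosen for $\{A,B\}$ and in no other, since all remaining terms in \eqref{I} and \eqref{II} are divisible by some $x_i$. So a linear dependence can involve only relations of type~I. For these,
$$
\rho_A\equiv\sum_{i\in A}x_i\Tr(A\setminus\{i\})\pmod{\mm^3}.
$$
As $|A|\ge3$, each $\Tr(A\setminus\{i\})$ is one of the adjoined variables, and each monomial in this sum determines $A$. So these sums are linearly independent.
\end{proof}

\section{Relations of type III and the other version of the theorem}

The shorter quadratic relations of \cite[Theorem~4.1]{CW} are instances of familiar identities for traces of diagonal $2\times2$ matrices, as the next proof shows.

\begin{proposition}\label{III}
Let $|A|,|B|\ge2$, with $I,J,K$ as in Proposition~\ref{quadratic}. Given $i\in B$, put $A'=A\setminus\{i\}$ and $B'=B\setminus\{i\}$. The following are relations, called \emph{relations of type~III}.
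\begin{enumerate}
\item[(a)] If $A\cap B=\emptyset$:
\begin{align*}
\Tr(A)\Tr(B)&+\Tr(A\cup\{i\})\Tr(B')\\
&+x_i\Tr(A\cup B')+x_i\Tr(A)\Tr(B').
\end{align*}
\item[(b)] If $B\subseteq A$:
\begin{align*}
\Tr(A)\Tr(B)&+x_i\Tr(A)\Tr(B')\\
&+N_i\Tr(A')\Tr(B')+x_iN^{B'}\Tr(J\cup\{i\}).
\end{align*}
\item[(c)] If $I$, $J$ and $K$ are all nonempty:
$$
\Tr(A)\Tr(B)+\Tr(A\cup B)\Tr(I)+N^I\Tr(J)\Tr(K).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar u=\sigma(u)$. The rule $\tr(f)\tr(g)=\tr(fg)+\tr(\bar fg)$ gives, for $u,v,w\in S$,
\begin{gather}
\tr(u)\tr(vw)+\tr(v)\tr(uw)+\tr(w)\tr(uv)=\tr(u)\tr(v)\tr(w),\label{e1}\\
\tr(uv)\tr(uw)+\tr(u)\tr(uvw)=u\bar u\tr(v)\tr(w),\label{e2}\\
\tr(u)\tr(uv)=\tr(u^2v)+u\bar u\tr(v).\label{e3}
\end{gather}
Indeed, both sides of \eqref{e1} equal $\tr(uvw+\bar uvw+u\bar vw+uv\bar w)$, both sides of \eqref{e2} equal $u\bar u\tr(vw+\bar vw)$, and \eqref{e3} is the rule itself.

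Part (a) is \eqref{e1} with $(u,v,w)=(y^A,y^{B'},y_i)$. Part (c) is \eqref{e2} with $(u,v,w)=(y^I,y^J,y^K)$. For (b), take $(u,v,w)=(y_i,y^{A'},y^{B'})$ in \eqref{e2} to get
$$
\tr(y^A)\tr(y^B)+x_i\tr(y^Ay^{B'})=N_i\tr(y^{A'})\tr(y^{B'}).
$$
Then substitute $\tr(y^Ay^{B'})=\tr(y^{B'})\tr(y^A)+N^{B'}\tr(y^{J\cup\{i\}})$, which is \eqref{e3} with $(u,v)=(y^{B'},y^{J\cup\{i\}})$.
\end{proof}

If a pair is labelled so that $|A|\ge|B|$, then exactly one of the three cases applies. Case (c) does not depend on the labelling, so the choices in the next theorem are those of \cite[Theorem~4.2]{CW}.

\begin{theorem}[Campbell--Wehlau]
For each pair, labelled so that $|A|\ge|B|$, choose one relation of type~III. The chosen relations reduce every product $\Tr(A)\Tr(B)$ to an element of $M$. Together with the relations of type~I, they minimally generate $\ker\pi$.
\end{theorem}

\begin{proof}
Let $\mathfrak b$ be the ideal generated by the chosen relations. We show that $\Tr(A)\Tr(B)\in M+\mathfrak b$ for all subsets $A$ and $B$, by induction on $\min(|A|,|B|)$. If this minimum is at most $1$, one factor lies in $R$ and the product lies in $M$.

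Otherwise, consider the relation chosen for the pair, with $|A|\ge|B|$. Each term after the first either lies in $M$ or is an $R$-multiple of a product $\Tr(C)\Tr(D)$ in which $D$ is $B'$, $I$ or $K$, and is a proper subset of $B$. By induction these terms lie in $M+\mathfrak b$, and hence so does $\Tr(A)\Tr(B)$.

As in Theorem~\ref{main}, it follows that $M+\mathfrak b=Q$, and Proposition~\ref{linear} shows that $\mathfrak b$ and the relations of type~I generate $\ker\pi$. We have used $t$ relations, and by Theorem~\ref{main} no smaller number suffices.
\end{proof}

\end{document}
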